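# The Critical Wasserstein Radius of High-Dimensional PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Wasserstein distribution shift can be tolerated in high-dimensional principal component analysis. The target population has a spiked covariance matrix, the dimension is proportional to the sample size, and the training sample comes from an arbitrary distribution within weighted Wasserstein distance $\delta$ of the target. There is a sharp critical radius $\delta_*$, given by a convex programme of fixed size that involves the transport geometry. For $\delta<\delta_*$, a polynomial-time estimator captures a positive fraction of the target signal in expectation, uniformly over the ambiguity set. For $\delta\ge\delta_*$, no estimator does so, even if it may return any subspace of sublinear dimension. The result holds for every fixed rank and every aspect ratio, and reduces to the Baik–Ben Arous–Péché threshold when there is no shift and the loadings are generic. For a supercritical spike and an anisotropic geometry, ordinary PCA and weighted Wasserstein distributionally robust PCA break down strictly before $\delta_*$, and the ratio of the radii can be arbitrarily large.

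## 1 Introduction

Principal component analysis (PCA) selects a projector $\Pi$ that makes the reconstruction risk $\operatorname{tr}\{\Sigma(I_p-\Pi)\}$ small. When $p/n\to\gamma$ and $\Sigma=I_p+\theta uu^\top$, its behaviour is governed by the Baik–Ben Arous–Péché (BBP) transition: the leading sample eigenvector is correlated with $u$ precisely when $\theta>\sqrt\gamma$ (Baik, Ben Arous and Péché, 2005; Baik and Silverstein, 2006; Paul, 2007). For generic $u$, the same threshold limits all tests (Onatski, Moreira and Hallin, 2013; Perry et al., 2018). These results assume that the sample is drawn from the population of interest.

Distributionally robust optimisation (DRO) allows the training and target populations to differ. Wang, Liu and Chen (2025) showed that DRO over a Euclidean 2-Wasserstein ball returns ordinary PCA. Xu, Wood and Yang (2026) introduced a transport matrix $G$ that makes some directions cheaper to perturb than others, and analysed a surrogate of the resulting criterion in fixed dimension. They left the high-dimensional regime open. Luo, Wang and Liu (2026) studied an $\infty$-Wasserstein alternative. Each of these papers examines a particular criterion. None determines how large a shift the best procedure can withstand, or how that procedure should use $G$.

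Minimax estimation under Wasserstein perturbations has been studied by Liu and Loh (2021) and by Chao and Dobriban (2023). The latter obtain exact risks for location and regression models, and their formulation is the closest to ours. Awasthi, Chen and Vijayaraghavan (2020) give error rates for PCA when each observation is perturbed in norm. A separate literature finds recovery thresholds for unperturbed spiked models with several blocks of variables (Behne and Reeves, 2022; Guionnet et al., 2022; Du, Hu and Lepsveridze, 2026; Yang, Sen and Lu, 2026). For stochastic block models, recovery above the Kesten–Stigum threshold survives a sufficiently small amount of corruption (Ding et al., 2021; Mohanty, Raghavendra and Wu, 2024). To our knowledge, the exact tolerable Wasserstein radius for PCA has not been identified, even for $G=I_p$.

This paper identifies it. Our contributions are the following.

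(i) *Theory.* We prove that recovery of the target signal has a sharp threshold $\delta_*$. It is the weighted Bures distance from the target covariance to an explicit convex set of undetectable covariances.

(ii) *Methodology.* We construct a polynomial-time estimator that succeeds for every $\delta<\delta_*$. The source distribution may be non-Gaussian, uncentred and heavy-tailed, with dependent coordinates.

(iii) *Least favourable shifts.* We prove impossibility for every $\delta\ge\delta_*$. This requires the recovery threshold of a block spiked covariance model of arbitrary fixed rank with spikes of both signs, which we establish for all aspect ratios.

(iv) *Geometry.* We show that anisotropy makes PCA strictly suboptimal, and that the DRO criteria of Xu, Wood and Yang (2026) do not close the gap.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $H_+$ for the positive part of a symmetric matrix $H$. The set of $p\times r$ matrices with orthonormal columns is $\mathbb V_{p,r}$. The 2-Wasserstein distance with cost $\|x-y\|_G^2=(x-y)^\top G(x-y)$ is $W_{2,G}$.

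Section 2 states the model and the main theorem. Section 3 constructs the estimator, and Section 4 gives the lower bound. Section 5 examines the role of the geometry, and Section 6 discusses limitations. Proofs are in the supplementary material that follows the references.

## 2 A minimax formulation of PCA under Wasserstein shift

Fix $m\ge1$ and $g_1,\ldots,g_m>0$. In suitable coordinates, let
$$G=\operatorname{diag}(g_1I_{p_1},\ldots,g_mI_{p_m}),\qquad p=\sum_jp_j,\qquad p_j/n\to\gamma_j\in(0,\infty),$$
and put $\gamma=\sum_j\gamma_j$. Geometries with a continuous spectrum are treated in Section 5.

Fix integers $r_j\ge1$ and let $k=\sum_jr_j$. Let $\mathcal V$ be the set of matrices $V=\operatorname{diag}(V_1,\ldots,V_m)$ with $V_j\in\mathbb V_{p_j,r_j}$. The target population is
$$\mathbb P_V=N(0,\Sigma_V),\qquad \Sigma_V=I_p+V\Theta V^\top,\qquad V\in\mathcal V,$$
where $\Theta\succeq0$ is a fixed $k\times k$ matrix whose diagonal blocks $\Theta_{jj}$ are positive definite.

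Any covariance $I_p+FF^\top$ with signal in every block can be written in this way: let $V_j$ span the columns of the $j$th block of $F$. The matrix $\Theta$ records the strength of the spikes and their distribution over the blocks. The unknown matrix $V$ records their orientation within the blocks.

We observe i.i.d. vectors $X_1,\ldots,X_n$ from an unknown source distribution $\mathbb P$ with $W_{2,G}(\mathbb P,\mathbb P_V)\le\delta$. For a projector $\Pi$ of rank $R$, the target reconstruction risk is
$$\operatorname{tr}\{\Sigma_V(I_p-\Pi)\}=\operatorname{tr}\Sigma_V-R-\operatorname{tr}(\Pi V\Theta V^\top).$$
The last term is the gain over a subspace that contains no signal. The *worst-case gain* of a possibly randomised estimator $\widehat\Pi$ is
$$\mathfrak G_n(\widehat\Pi;\delta)=\inf_{V\in\mathcal V}\ \inf_{\mathbb P:\,W_{2,G}(\mathbb P,\mathbb P_V)\le\delta}\mathbb E\operatorname{tr}(\widehat\Pi V\Theta V^\top).$$

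The critical radius is defined in terms of $k\times k$ matrices. Put $\bar G=\operatorname{diag}(g_jI_{r_j})$ and $\Gamma=\operatorname{diag}(\gamma_jI_{r_j})$. Let $\mathsf B(S,S')=W_{2,\bar G}\{N(0,S),N(0,S')\}$ be the weighted Bures distance. Let $\mathcal D$ be the space of symmetric block-diagonal matrices with block sizes $r_1,\ldots,r_m$. For symmetric $K$, define
$$\kappa(K)=\max\{\operatorname{tr}(KDKD):\ D\in\mathcal D,\ D\succeq0,\ \operatorname{tr}(\Gamma D^2)=1\}.\tag{1}$$
The function $\kappa$ is convex, because $\operatorname{tr}(KDKD)=\|D^{1/2}KD^{1/2}\|_F^2$. If every $r_j=1$, it is the largest eigenvalue of the matrix with entries $K_{jl}^2/\sqrt{\gamma_j\gamma_l}$. Finally, let
$$\delta_*=\min\{\mathsf B(I_k+\Theta,\,I_k+K):\ K\succeq-I_k,\ \kappa(K)\le1\}.\tag{2}$$
After squaring the objective, this is a convex programme over a compact set.

**Theorem 1.**

*(i) If $\delta<\delta_*$, there is a randomised rank-one estimator, computable in polynomial time, such that $\liminf_n\mathfrak G_n(\widehat\Pi;\delta)>0$.*

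*(ii) If $\delta\ge\delta_*$, then $\mathfrak G_n(\widehat\Pi;\delta)\to0$ for every sequence of estimators of rank at most $R_n=o(n)$.*

**Remark 1.** For $G=I_p$ we have $\kappa(K)=\|K\|^2/\gamma$. If $\theta_1,\ldots,\theta_k$ are the eigenvalues of $\Theta$, then Mirsky's inequality for singular values gives
$$\delta_*^2=\sum_{i}\Bigl(\sqrt{1+\theta_i}-\sqrt{1+\sqrt\gamma}\Bigr)_+^2 .$$

**Remark 2.** A single spike corresponds to $r_j=1$ and $\Theta=\theta\alpha\alpha^\top$, where $\alpha_j^2$ is the share of the loading in block $j$. A uniformly distributed loading has, in the limit, the *generic profile* $\alpha_j^2=\gamma_j/\gamma$. In that case $\kappa(\Theta)=\theta^2/\gamma$, so Theorem 1 with $\delta=0$ is the BBP threshold.

## 3 A geometry-weighted estimator

Assume $\delta<\delta_*$. For a coordinate $c\le p$ or a label $a\le k$, let $j(c)$ or $j(a)$ be its block. Put $\mathcal I=\{(a,c):j(a)=j(c)\}$. For a $k\times k$ matrix $\Omega$ and a $p\times p$ matrix $H$, let $\Omega\odot H$ be the principal submatrix of $\Omega\otimes H$ indexed by $\mathcal I$:
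$$(\Omega\odot H)_{(a,c),(a',c')}=\Omega_{aa'}H_{cc'}.$$
If every $r_j=1$, this operation multiplies the $(j,l)$ block of $H$ by $\Omega_{jl}$. We regard $v\in\mathbb R^{\mathcal I}$ as a list of vectors $v_1,\ldots,v_k\in\mathbb R^p$, with $v_a$ supported on block $j(a)$.

**Step 1. Find the hardest covariance.** Fix $\delta_1\in(\delta,\delta_*)$, and let $K_0$ minimise $\kappa$ over
$$\mathcal K=\{K\succeq-I_k:\ \mathsf B(I_k+\Theta,I_k+K)\le\delta_1\}.$$
By (2), $\kappa_0:=\kappa(K_0)>1$. Set $\Omega=\Gamma^{-1/2}K_0\Gamma^{-1/2}$.

**Step 2. Truncate.** Let $Y_i=X_i\mathbf 1\{\|X_i\|\le M\sqrt p\}$, where $M=2+2(g_{\max}/g_{\min})^{1/2}$.

**Step 3. Average weighted products.** Put $A(y)=\Omega\odot(yy^\top-I_p)$. For an even integer $L$, form the symmetric matrix
$$Z=\frac{(n-L)!}{n!}\sum_{i_1,\ldots,i_L\text{ distinct}}A(Y_{i_1})\cdots A(Y_{i_L}).$$

**Step 4. Threshold.** Let $\widehat Z=(Z-\tau I)_+$, where $\tau=\kappa_0^L/2$.

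**Step 5. Return a direction.** Draw a unit eigenvector $v$ of $\widehat Z$ with probability proportional to its squared eigenvalue. Then draw a label $a$ with probability $\|v_a\|^2$, and return $\widehat u=v_a/\|v_a\|$. If $\widehat Z=0$, return the first coordinate vector.

**Theorem 2.** *For every sufficiently large fixed even $L$,*
$$\liminf_{n\to\infty}\ \inf_{V\in\mathcal V}\ \inf_{\mathbb P:\,W_{2,G}(\mathbb P,\mathbb P_V)\le\delta}\mathbb E\|V^\top\widehat u\|^2>0 .$$

The vector $\widehat u$ is supported on one block, so its gain is at least $\min_j\lambda_{\min}(\Theta_{jj})\|V^\top\widehat u\|^2$. The procedure needs $O(n^{L+3})$ arithmetic operations and one eigendecomposition. Theorem 2 therefore implies Theorem 1(i).

Three facts drive the proof. First, a saddle-point property of $K_0$ gives $\mathbb EZ$ a signal of size $\kappa_0^L$ for *every* source in the ball. Second, under pure Gaussian noise the spectrum of $Z$ extends only to order $L\kappa_0^{L/2}$, up to a perturbation of bounded Frobenius norm. Third, a Wasserstein shift also changes $Z$ by a bounded amount in Frobenius norm, so it can create only boundedly many false directions on average.

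Products over distinct observations were used for spectrum estimation by Kong and Valiant (2017). They are related to the self-avoiding walk estimators of Ding, Hopkins and Steurer (2020). The use of a walk matrix of constant length for robust recovery goes back to work on block models, such as Ding et al. (2021).

## 4 Least favourable source distributions

The lower bound needs only Gaussian sources.

**Theorem 3.** *Let $K\succ-I_k$ satisfy $\kappa(K)\le1$. Let $V$ be uniform on $\mathcal V$ and, given $V$, let $X_1,\ldots,X_n$ be i.i.d. $N(0,I_p+VKV^\top)$. Then $\mathbb E\|\widehat\Pi V\|_F^2\to0$ for every sequence of estimators of rank at most $R_n=o(n)$.*

Take $K$ to be a minimiser in (2). By Lemma S1 below, $K\succ-I_k$, and the source in Theorem 3 is within distance $\delta_*$ of $\mathbb P_V$. Since the gain is at most $\|\Theta\|\,\|\widehat\Pi V\|_F^2$, Theorem 1(ii) follows.

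Although $\Theta\succeq0$, nothing in (2) forces $K$ to be positive semidefinite or of low rank, so Theorem 3 must cover indefinite matrices. Its proof uses the conditional second moment method, as in Banks et al. (2018) and Perry et al. (2018). The main new step is Lemma S6. It shows that the condition $\kappa(K)\le1$, which describes the second moment exponent near zero overlap, controls that exponent at all overlaps.

## 5 The role of the transport geometry

Let $\widehat\Sigma_n=n^{-1}\sum_iX_iX_i^\top$, and let $\widehat{\mathbb P}_n$ be the empirical distribution. For a residual projector $Q=I_p-\Pi$ and a radius $\varrho$, the exact and surrogate criteria of Xu, Wood and Yang (2026) are
$$\Phi_\varrho(Q)=\sup_{W_{2,G}(\mathbb Q,\widehat{\mathbb P}_n)\le\varrho}\int x^\top Qx\,d\mathbb Q(x),\qquad \mathcal J_\varrho(Q)=\operatorname{tr}(\widehat\Sigma_nQ)^{1/2}+\varrho\,\|G^{-1/2}QG^{-1/2}\|^{1/2}.$$
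We supply both with the true geometry $G$. Define
$$\delta_{\rm PCA}=\min\{\mathsf B(I_k+\Theta,I_k+K):\ -I_k\preceq K\preceq\sqrt\gamma\,I_k\}.\tag{3}$$

**Theorem 4.** *Suppose that the $g_j$ are distinct, every $r_j=1$, and $\Theta=\theta\alpha\alpha^\top$ with $\|\alpha\|=1$.*

*(a) Let $\delta>\delta_{\rm PCA}$ and fix a rank $R$. The worst-case gain tends to zero for PCA, for any minimiser of $\mathcal J_\varrho$ with any $\varrho$, and for any minimiser of $\Phi_\varrho$ with $\varrho=o_p(\sqrt p)$.*

*(b) We have $\delta_{\rm PCA}\le\delta_*$. If $\theta>\sqrt\gamma$, the inequality is strict if and only if $m\ge2$.*

*(c) Let $m=2$, $(\gamma_1,\gamma_2)=(1,3)$, $\theta=8$ and $g_1=1$, with the generic profile. Then $\delta_*\ge\sqrt3-\sqrt2$, whereas $\delta_{\rm PCA}\le\sqrt{8g_2}$.*

With the generic profile and no shift, PCA attains the recovery threshold. The gap in that case is therefore caused by the geometry alone. In (c), the adversary defeats PCA by erasing the signal in the cheap block, although the expensive block still carries enough information. Letting $g_2\to0$ shows that $\delta_*/\delta_{\rm PCA}$ is unbounded.

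Exact knowledge of $\Theta$ and $\delta$ is unnecessary, and the spectrum of $G$ need not be discrete.

**Corollary 1.** *Fix the block sizes. For any compact set of admissible pairs $(\Theta,\delta)$ with $\delta<\delta_*(\Theta)$, a single polynomial-time estimator satisfies Theorem 1(i) uniformly over the set.*

**Corollary 2.** *Let $G=\operatorname{diag}\{g(1/p),\ldots,g(p/p)\}$, with $g$ continuous and positive on $[0,1]$, and let $p/n\to\gamma\in(0,\infty)$. Let the target be $N(0,I_p+U\Lambda U^\top)$, where $\Lambda\succ0$ is a fixed $r\times r$ matrix and $U$ is uniform on $\mathbb V_{p,r}$. In the definition of $\mathfrak G_n$, replace the infimum over $V$ by the average over $U$.*

*Let $\delta^{(m)}$ be the radius (2) with $\gamma_j=\gamma/m$, $r_j=r$, $g_j=\min_{[(j-1)/m,\,j/m]}g$ and $\Theta=m^{-1}\mathbf 1\mathbf 1^\top\otimes\Lambda$. Then $\delta^{(m)}$ converges to a limit $\delta_\infty$. The conclusion of Theorem 1(i) holds for $\delta<\delta_\infty$, and that of Theorem 1(ii) holds for $\delta>\delta_\infty$.*

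## 6 Discussion

The BBP transition extends to a sharp transition in the Wasserstein radius, with no gap between what is statistically possible and what is possible in polynomial time. Gaussian sources are least favourable within the whole nonparametric ball. The geometry enters the optimal procedure through the hardest covariance in the ambiguity set, which determines how the blocks of the data are weighted.

The results have limits. We locate the threshold but do not find the optimal gain below it. The recovery guarantee holds in expectation, and $L$ grows as $\delta\uparrow\delta_*$, so we make no claim about performance at moderate sample sizes. The target is Gaussian with known noise level, and $G$ is given. In particular, Theorem 4 does not cover geometries estimated from the training sample. Finally, the shift acts on the sampling distribution. An adversary who sees the entire sample before perturbing it may have a smaller critical radius, and determining that radius remains open.

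## References

Awasthi, P., Chen, X. and Vijayaraghavan, A. (2020). Estimating principal components under adversarial perturbations. arXiv:2006.00602.

Baik, J., Ben Arous, G. and Péché, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33, 1643–1697.

Baik, J. and Silverstein, J. W. (2006). Eigenvalues of large sample covariance matrices of spiked population models. *J. Multivariate Anal.* 97, 1382–1408.

Bandeira, A. S., Kunisky, D., Nizić-Nikolac, P., Pesenti, L. and Wang, R. (2026). Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.

Banks, J., Moore, C., Vershynin, R., Verzelen, N. and Xu, J. (2018). Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. *IEEE Trans. Inform. Theory* 64, 4872–4894.

Behne, J. K. and Reeves, G. (2022). Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. *AISTATS*.

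Bhatia, R., Jain, T. and Lim, Y. (2019). On the Bures–Wasserstein distance between positive definite matrices. *Expo. Math.* 37, 165–191.

Chao, P. and Dobriban, E. (2023). Minimax statistical estimation under Wasserstein contamination. arXiv:2308.01853.

Ding, J., d'Orsi, T., Nasser, R. and Steurer, D. (2021). Robust recovery for stochastic block models. arXiv:2111.08568.

Ding, J., Hopkins, S. B. and Steurer, D. (2020). Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks. arXiv:2008.13735.

Du, H., Hu, H. and Lepsveridze, S. (2026). Optimal spectral algorithms for correlated two-view models in high dimensions. arXiv:2605.19364.

Eaton, M. L. (1989). *Group Invariance Applications in Statistics*. IMS.

Gelbrich, M. (1990). On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces. *Math. Nachr.* 147, 185–203.

Guionnet, A., Ko, J., Krzakala, F. and Zdeborová, L. (2022). Low-rank matrix estimation with inhomogeneous noise. arXiv:2208.05918.

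Haagerup, U. (1979). An example of a non nuclear C*-algebra which has the metric approximation property. *Invent. Math.* 50, 279–293.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. *Ann. Statist.* 45, 2218–2247.

Liu, Z. and Loh, P.-L. (2021). Robust W-GAN-based estimation under Wasserstein contamination. arXiv:2101.07969.

Luo, Z., Wang, L. and Liu, X. (2026). Infinity-Wasserstein distributionally robust principal component analysis: exact reformulation, finite-sample guarantee, and efficient algorithm. arXiv:2611.23877.

Mohanty, S., Raghavendra, P. and Wu, D. X. (2024). Robust recovery for stochastic block models, simplified and generalized. arXiv:2402.13921.

Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* 41, 1204–1231.

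Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* 17, 1617–1642.

Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46, 2416–2451.

Wang, L., Liu, X. and Chen, X. (2025). Enhancing distributional robustness in principal component analysis by Wasserstein distances. arXiv:2503.02494.

Xu, C., Wood, A. T. A. and Yang, Y. (2026). Distributionally robust PCA with data-adaptive Wasserstein geometry. arXiv:2606.10463.

Yang, X., Sen, S. and Lu, Y. M. (2026). Sharp spectral thresholds for multi-view spiked Wigner models. arXiv:2605.19894.

---

# Supplementary material

## A Overview and notation

Section B proves Theorem 2, Section C proves Theorem 3, and Section D proves the results of Section 5. Constants $c,C$ may depend on the fixed parameters, including $L$, but not on $n$, $V$ or $\mathbb P$. The constants $C_0,C_1$ do not depend on $L$.

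We use the standard formulae (Gelbrich, 1990; Bhatia, Jain and Lim, 2019)
$$\begin{aligned}\mathsf B^2(S,S')&=\min\Bigl\{\operatorname{tr}\bar G(S+S'-2H):\begin{pmatrix}S&H\\H^\top&S'\end{pmatrix}\succeq0\Bigr\}\\&=\operatorname{tr}\bar G(S+S')-2\operatorname{tr}(S^{1/2}\bar GS'\bar GS^{1/2})^{1/2}.\end{aligned}\tag{4}$$
They show that $\mathsf B^2$ is convex and continuous.

**Lemma S1.**

*(a) If $Y$ is coupled with $X^\circ\sim\mathbb P_V$, then $\mathsf B^2(I_k+\Theta,\,V^\top\mathbb E[YY^\top]V)\le\mathbb E\|Y-X^\circ\|_G^2$.*

*(b) If $K\succeq-I_k$, then $W_{2,G}\{\mathbb P_V,N(0,I_p+VKV^\top)\}\le\mathsf B(I_k+\Theta,I_k+K)$.*

*(c) Every minimiser in (2) satisfies $K\succ-I_k$.*

*Proof.* We have $GV=V\bar G$, so $\|V^\top x\|_{\bar G}\le\|x\|_G$. The joint second moment matrix of $(V^\top X^\circ,V^\top Y)$ is feasible in (4), which proves (a). For (b), couple optimally on the range of $V$ and identically on its orthogonal complement.

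For (c), let $S=I_k+\Theta$, and suppose that $S'=I_k+K$ is singular. The matrix $(1-\varepsilon)K$ is also feasible. Substituting it raises each eigenvalue $\mu$ of $S^{1/2}\bar GS'\bar GS^{1/2}$ to at least $(1-\varepsilon)\mu+c\varepsilon$. One of these eigenvalues is zero. Hence $\mathsf B^2$ falls by at least $2\sqrt{c\varepsilon}-O(\varepsilon)$, which contradicts minimality. ∎

## B Recovery below the critical radius: proof of Theorem 2

### B.1 A signal common to the whole ambiguity set

**Lemma S2.** *For every $K\in\mathcal K$, some $D$ feasible in (1) satisfies $\operatorname{tr}(K_0DKD)\ge\kappa_0$.*

*Proof.* The matrix $K_s=(1-s)K_0+sK$ lies in $\mathcal K$ for $0<s<1$. If $D_s$ attains $\kappa(K_s)$, then
$$\kappa_0\le\kappa(K_s)\le(1-s)^2\kappa_0+2s(1-s)\operatorname{tr}(K_0D_sKD_s)+s^2\kappa(K).$$
Thus $\operatorname{tr}(K_0D_sKD_s)\ge\kappa_0-O(s)$. Take a limit point of $D_s$ as $s\downarrow0$. ∎

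**Lemma S3.** *For large $n$, and for every admissible $V$ and $\mathbb P$, there is a deterministic unit vector $w\in\mathbb R^{\mathcal I}$ such that*
$$\mathbb E\,w^\top Zw\ge\kappa_0^L,\qquad\langle v,w\rangle^2\le\sum_a\|V^\top v_a\|^2\quad\text{for all }v\in\mathbb R^{\mathcal I}.$$

*Proof.* Couple $X\sim\mathbb P$ optimally with $X^\circ\sim\mathbb P_V$, and let $Y$ be the truncation of $X$. If $\|X\|>M\sqrt p$ and $\|X^\circ\|\le2\sqrt p$, then $\|X^\circ\|_G^2\le4g_{\max}p\le\|X-X^\circ\|_G^2$. Consequently, for large $n$,
$$\mathbb E\|Y-X^\circ\|_G^2\le\delta^2+\mathbb E\bigl[\|X^\circ\|_G^2\mathbf 1\{\|X^\circ\|>2\sqrt p\}\bigr]\le\delta_1^2.\tag{5}$$
By Lemma S1(a), $K=V^\top(\mathbb EYY^\top-I_p)V$ belongs to $\mathcal K$.

Take $D$ from Lemma S2 and put $w_a=V\Gamma^{1/2}De_a$. This vector is supported on block $j(a)$, and $\|w\|^2=\operatorname{tr}(\Gamma D^2)=1$. Since $\Gamma$ commutes with $D$,
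$$w^\top\{\mathbb EA(Y)\}w=\operatorname{tr}(\Omega\,\Gamma^{1/2}DKD\,\Gamma^{1/2})=\operatorname{tr}(K_0DKD)\ge\kappa_0.$$
Independence gives $\mathbb EZ=\{\mathbb EA(Y)\}^L$. As $L$ is even, Jensen's inequality yields the first claim. The second is the Cauchy–Schwarz inequality applied to $\langle v,w\rangle=\sum_a\langle V^\top v_a,\Gamma^{1/2}De_a\rangle$. ∎

### B.2 Stability under a Wasserstein shift

Take independent copies of the preceding coupling, and put $z_i=\Sigma_V^{-1/2}X_i^\circ\sim N(0,I_p)$. Let $Z^\circ$ be the matrix of Step 3 with $z_i$ in place of $Y_i$.

**Lemma S4.** *$\mathbb E\|Z-Z^\circ\|_F^2\le C$.*

*Proof.* Write $Y=z+\Delta$. By (5) and $\|\Sigma_V^{1/2}-I_p\|_F\le C$, we have $\mathbb E\|\Delta\|^2\le C$. Bessel's inequality gives $\|\mathbb E\Delta z^\top\|_F^2\le\mathbb E\|\Delta\|^2$. Hence $\|\mathbb EYY^\top-I_p\|_F\le C$.

Next, $(yy^\top-I_p)^2\preceq\|y\|^2yy^\top+I_p$, and $(\Omega\odot H)^2\preceq\Omega^2\odot H^2$ for symmetric $H$. Also, $\|YY^\top-zz^\top\|_F\le(\|Y\|+\|z\|)\|\Delta\|$. We use $\|Y\|\le M\sqrt p$, and note that the event $\|z\|>2\sqrt p$ contributes an exponentially small amount. This gives
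$$\begin{gathered}\mathbb EA(z)=0,\qquad\|\mathbb EA(Y)\|_F\le C,\qquad\|\mathbb EA(Y)^2\|+\|\mathbb EA(z)^2\|\le Cn,\\ \mathbb E\|A(Y)-A(z)\|_F^2\le Cn.\end{gathered}\tag{6}$$

By telescoping, $Z-Z^\circ$ is a sum of $L$ U-statistics. Each has a kernel that is a product of $L$ independent symmetric factors. One factor is $A(Y)-A(z)$, and each of the others is $A(Y)$ or $A(z)$. Split every factor into its mean and its centred part. Consider a resulting kernel $h$ with $s$ centred factors.

If $H$ is symmetric and independent of $H'$, then $\mathbb E\|HH'\|_F^2\le\|\mathbb EH^2\|\,\mathbb E\|H'\|_F^2$, and likewise for $H'H$. Remove factors from both ends until only the one coming from $A(Y)-A(z)$ remains. By (6), each centred factor costs $Cn$ and each mean costs $C$. Thus $\mathbb E\|h\|_F^2\le Cn^s$.

The kernel $h$ is centred in each of its $s$ random arguments, so terms with different sets of sample indices are orthogonal. The second moment of its U-statistic is therefore at most $s!\,\{(n-s)!/n!\}\,\mathbb E\|h\|_F^2\le C$. ∎

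### B.3 The spectrum under pure noise

The following argument represents Gaussian variables by creation and annihilation operators on polynomials of logarithmic degree. Bandeira et al. (2026) develop this technique for matrix concentration. The $2L+1$ leading terms below are the analogue of those in the inequality of Haagerup (1979).

**Lemma S5.** *There is a constant $C_0$ such that, for each fixed $L$ and each $t\ge C_0L\kappa_0^{L/2}$, we have $\mathbb E\|(Z^\circ-tI)_+\|_F^2\le C$.*

*Proof.* **Reduction to a Wick power.** Let $:\!\cdots\!:$ denote the Wick product (Janson, 1997, Chapter 3). Define the symmetric matrix
$$W_{(a_0,c_0),(a_L,c_L)}=n^{-L}\sum\Omega_{a_0a_1}\cdots\Omega_{a_{L-1}a_L}:\!\prod_{s=1}^Lz_{i_sc_{s-1}}z_{i_sc_s}\!:\,,\tag{7}$$
where the sum runs over all $i_1,\ldots,i_L\le n$ and all $(a_s,c_s)\in\mathcal I$ with $0<s<L$.

When the $i_s$ are distinct, the Wick monomial equals $\prod_s(z_{i_sc_{s-1}}z_{i_sc_s}-\mathbf 1\{c_{s-1}=c_s\})$. Thus $Z^\circ=\omega_n(W-W')$, where $\omega_n=n^L(n-L)!/n!\to1$ and $W'$ collects the terms with a repeated sample index. There are $O(n^{2L})$ sequences $(c_0,i_1,c_1,\ldots,i_L,c_L)$ with such a repetition, each with coefficient $O(n^{-L})$. A homogeneous Wick polynomial of degree $2L$ has second moment at most $(2L)!$ times the sum of its squared coefficients. Hence $\mathbb E\|W'\|_F^2\le C$.

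**Operators.** On polynomials in $z$, with the Gaussian $L^2$ inner product, let $\partial_{ic}=\partial/\partial z_{ic}$. Its adjoint is $\partial_{ic}^*=z_{ic}-\partial_{ic}$. We have
$$\partial_{ic}\partial^*_{i'c'}=\partial^*_{i'c'}\partial_{ic}+\mathbf 1\{i=i',\,c=c'\},\qquad\sum_{i,c}\|\partial_{ic}f\|^2\le(\deg f)\|f\|^2.\tag{8}$$
Multiplication by a Wick monomial is the sum of all operators obtained by replacing each variable with $\partial^*$ or $\partial$ and moving every $\partial^*$ to the left. Accordingly, $W=\sum_{\sigma\subset\{1,\ldots,2L\}}W_\sigma$, where $\sigma$ lists the positions in (7) that receive $\partial^*$.

Put $q=\lceil\log n\rceil$. For an operator $H$, let $|||H|||$ be the supremum of $|\langle f,Hf'\rangle|$ over vector-valued polynomials $f,f'$ of norm one and degree at most $2Lq$. All polynomials below have degree at most $b=2L(q+1)$.

**Terms in which $\sigma$ is not an initial segment.** Arrange $2L+2$ slots in a row: the row index of $W$, the $2L$ variables, and the column index. Each of the $2L+1$ indices $c_0,i_1,\ldots,i_L,c_L$ belongs to two adjacent slots. Call the row slot and the slots in $\sigma$ *left*, and call the others *right*.

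Arrange the coefficients in (7) as a matrix $\mathbf T$ whose rows are indexed by the left slots and whose columns are indexed by the right slots. Moving each $\partial^*$ onto $f$ and using (8) gives $|||W_\sigma|||\le b^L\|\mathbf T\|$.

Let $n_{\rm l}$ and $n_{\rm r}$ count the indices whose two slots are both left and both right, respectively. The entries of $\mathbf T$ are $O(n^{-L})$. Each row has $O(n^{n_{\rm r}})$ nonzero entries, and each column has $O(n^{n_{\rm l}})$. Schur's test gives $\|\mathbf T\|\le Cn^{-L+(n_{\rm l}+n_{\rm r})/2}$. Since $\sigma$ is not an initial segment, the slots change side at least three times, so $n_{\rm l}+n_{\rm r}\le2L-2$. Therefore $|||W_\sigma|||\le Cb^L/n\to0$.

**Terms with $\sigma=\{1,\ldots,h\}$, $0\le h\le2L$.** Define operator-valued matrices by
$$\mathbf C_{(a,i),(a',c)}=\widetilde{\mathbf C}_{(a',c),(a,i)}=n^{-1/2}\mathbf 1\{a=a'\}\,\partial^*_{ic},\qquad(a',c)\in\mathcal I.$$
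Put $\widetilde\Omega=\Omega\otimes I_n$, $\mathbf M_{2s}=(\widetilde{\mathbf C}\widetilde\Omega\mathbf C)^s$ and $\mathbf M_{2s+1}=\mathbf M_{2s}\widetilde{\mathbf C}$. Then $W_\sigma=\mathbf M_h\mathbf M_{2L-h}^*$ for even $h$, and $W_\sigma=\mathbf M_h\widetilde\Omega\mathbf M_{2L-h}^*$ for odd $h$.

Let $\mathcal E(H)$ be the block-diagonal part of a symmetric $k\times k$ matrix $H$. For fixed $H$ and fixed $D\in\mathcal D$, (8) gives
$$\begin{aligned}\langle\mathbf Cf,(H\otimes I_n)\mathbf Cf\rangle&=\langle f,(\mathcal E(H)\odot I_p)f\rangle+o(1)\|f\|^2,\\ \langle\widetilde{\mathbf C}f,(D\odot I_p)\widetilde{\mathbf C}f\rangle&=\langle f,(\Gamma D\otimes I_n)f\rangle+o(1)\|f\|^2.\end{aligned}\tag{9}$$
Indeed, the main terms come from the commutator in (8) and from $p_j/n\to\gamma_j$. The remainder in the first line is
$$n^{-1}\sum_{a,a',i,c,c'}H_{aa'}\langle\partial_{ic'}f_{(a,c)},\partial_{ic}f_{(a',c')}\rangle.$$
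By Cauchy–Schwarz and (8), it is $O(b/n)\|f\|^2$. The second line is handled in the same way, with the roles of $i$ and $c$ exchanged.

Define $\Psi(D)=\mathcal E(\Omega\Gamma D\Omega)=\Gamma^{-1}\mathcal E(K_0DK_0)$. Applying (9) repeatedly gives
$$\|\mathbf M_{2s}f\|^2\le\{\|\Psi^s(I_k)\|+o(1)\}\|f\|^2,\qquad\|\mathbf M_{2s+1}f\|^2\le\{\|\Gamma\Psi^s(I_k)\|+o(1)\}\|f\|^2.$$
The map $\Psi$ is self-adjoint on $\mathcal D$ for the inner product $\operatorname{tr}(\Gamma DD')$, and its quadratic form is $\operatorname{tr}(K_0DK_0D)$. In an eigenbasis of $D$ one sees that $|\operatorname{tr}(K_0DK_0D)|\le\operatorname{tr}(K_0|D|K_0|D|)$. By (1), $\Psi$ therefore has norm $\kappa_0$. It follows that $\|\mathbf M_hf\|\le\{C_1\kappa_0^{h/4}+o(1)\}\|f\|$. The adjoint $\mathbf M_h^*$ does not raise the degree, so it obeys the same bound.

**Conclusion.** Summing over $\sigma$ gives $\omega_n|||W|||\le\frac12C_0L\kappa_0^{L/2}\le t/2$ for a suitable $C_0$ and all large $n$. Applying $W$ at most $q$ times to a constant vector produces degree at most $2Lq$. Hence $\mathbb E\operatorname{tr}W^{2q}\le|\mathcal I|\,|||W|||^{2q}$, and
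$$\mathbb E\|(\omega_nW-tI)_+\|_F^2\le t^2\,\mathbb E\operatorname{tr}(\omega_nW/t)^{2q}\le t^2|\mathcal I|4^{-q}\to0.$$
The quantity $\|(H-tI)_+\|_F$ is the Frobenius distance from $H$ to $\{H':H'\preceq tI\}$, so it is 1-Lipschitz in $H$. Together with the bound on $W'$, this proves the lemma. ∎

*Proof of Theorem 2.* Since $\kappa_0>1$, we have $\tau\ge C_0L\kappa_0^{L/2}$ for all large $L$. Lemmas S4 and S5, with the Lipschitz property just used, give $\mathbb E\|\widehat Z\|_F^2\le C$. Since $\widehat Z\succeq Z-\tau I$, Lemma S3 gives $\mathbb E\,w^\top\widehat Zw\ge\tau$. With the convention $0/0=0$,
$$\mathbb E\|V^\top\widehat u\|^2\ge\mathbb E\frac{w^\top\widehat Z^2w}{\|\widehat Z\|_F^2}\ge\mathbb E\frac{(w^\top\widehat Zw)^2}{\|\widehat Z\|_F^2}\ge\frac{(\mathbb E\,w^\top\widehat Zw)^2}{\mathbb E\|\widehat Z\|_F^2}\ge\frac{\tau^2}{C}.$$
The first inequality follows from Step 5 and the second claim of Lemma S3. The other two are instances of Cauchy–Schwarz. ∎

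## C Impossibility at and above the critical radius: proof of Theorem 3

### C.1 The second moment exponent

Put $S=I_k+K\succ0$, and define
$$\psi(x)=\tfrac12\bigl(\sqrt{1+4x^2}-1\bigr),\qquad\varphi(x)=\psi(x)-\tfrac12\log\{1+\psi(x)\}.$$
Then $\psi(1+\psi)=x^2$ and $x\varphi'(x)=\psi(x)$. For $D\in\mathcal D$ with $D\succeq0$, let
$$\begin{aligned}f(D)&=\operatorname{tr}\varphi(S^{1/2}DS^{1/2})-\operatorname{tr}\{S\psi(D)\}+\tfrac12\operatorname{tr}\log\{I_k+\psi(D)\},\\F(D)&=f(D)-\tfrac12\operatorname{tr}[\Gamma\log\{I_k+\psi(D)\}].\end{aligned}$$

**Lemma S6.** *If $\kappa(K)\le1$, then $F(D)<0$ for every $D\ne0$.*

*Proof.* Let $d_a$ and $\nu_a$ be the ordered eigenvalues of $D$ and $S^{1/2}DS^{1/2}$. Then $\nu_a\ge\lambda_{\min}(S)d_a$. Since $x-\frac12\le\psi(x)\le x$ for $x\ge0$,
$$f(D)\le\tfrac12\operatorname{tr}S+\tfrac12\sum_a\log\frac{1+\psi(d_a)}{1+\psi(\nu_a)}\le C.$$
Thus $F(D)\to-\infty$ as $\|D\|\to\infty$. Since $F(0)=0$, it suffices to show that no $D\ne0$ maximises $F$.

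Suppose that one does. Conjugation by a block-diagonal orthogonal matrix preserves $\Gamma$ and $\kappa$, so we may assume that $D=\operatorname{diag}(d_1,\ldots,d_k)$, no longer in order. The matrix $N=D^{1/2}SD^{1/2}$ has the same eigenvalues as $S^{1/2}DS^{1/2}$.

Fix $a$ with $d=d_a>0$. From $x\varphi'(x)=\psi(x)$ we obtain
$$d\,\frac{\partial}{\partial d_a}\operatorname{tr}\varphi(N)=\psi(N)_{aa},\qquad\beta:=d\psi'(d)-\psi(d)=\frac{d\psi'(d)}{2\{1+\psi(d)\}}>0.$$
The condition $\partial F/\partial d_a=0$ therefore reads $\psi(N)_{aa}-N_{aa}\psi'(d)+\beta=\Gamma_{aa}\beta$. Let $\mu$ be the spectral measure of $N$ at $e_a$. The condition becomes
$$\Gamma_{aa}\beta=\int\chi(x)\,d\mu(x),\qquad\chi(x)=\psi(x)-\psi(d)-\psi'(d)(x-d).\tag{10}$$

The function $\psi''(x)=2(1+4x^2)^{-3/2}$ is strictly decreasing on $[0,\infty)$. Hence so is
$$\frac{\chi(x)}{(x-d)^2}=\int_0^1(1-s)\,\psi''\{d+s(x-d)\}\,ds,$$
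whose value at $x=0$ is $\beta/d^2$. Thus $\chi(x)\le\beta(x-d)^2/d^2$ for $x\ge0$, with equality only at $x=0$ and $x=d$.

The measure $\mu$ has no atom at zero, because $\ker N=\ker D$ is orthogonal to $e_a$. It is not concentrated at $d$, because the left side of (10) is positive. Consequently,
$$\Gamma_{aa}d_a^2<\int(x-d_a)^2\,d\mu(x)=\|(N-D)e_a\|^2=\sum_{a'}K_{aa'}^2d_ad_{a'}.$$
Summing over all $a$ with $d_a>0$ gives $\operatorname{tr}(\Gamma D^2)<\operatorname{tr}(KDKD)$. This contradicts $\kappa(K)\le1$. ∎

### C.2 A conditional second moment bound

Let $0<\eta\le1$. For $\xi=(\xi_1,\ldots,\xi_n)\in(\mathbb R^k)^n$, define the event
$$E(\xi)=\Bigl\{\Bigl\|n^{-1}\sum_i\xi_i\xi_i^\top-S\Bigr\|\le\eta\Bigr\}.$$
Let $\ell(\xi)$ be the likelihood ratio of $N(0,S)^{\otimes n}$ to $N(0,I_k)^{\otimes n}$, multiplied by the indicator of $E(\xi)$.

For a block-diagonal matrix $T$ with $\|T\|<1$, put $J(T)=\mathbb E\,\ell(\xi)\ell(\xi')$. Here the pairs $(\xi_i,\xi_i')$ are i.i.d. and jointly Gaussian, with standard marginals and cross-covariance $T$. For symmetric $T$, write $D(T)=T(I_k-T^2)^{-1}$.

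**Lemma S7.** *We always have $J(T)\le e^{Cn}$. For each $\varepsilon'>0$, uniformly over $\|T\|\le1-\varepsilon'$,*
$$n^{-1}\log J(T)\le\tfrac12\{f(D_1)+f(D_2)\}+C_{\varepsilon'}\eta,$$
*where $D_1=D\{(TT^\top)^{1/2}\}$ and $D_2=D\{(T^\top T)^{1/2}\}$.*

*Proof.* The first bound follows from $\ell\le e^{Cn}$ and $\mathbb E\ell\le1$.

Let $T=O_1\Lambda O_2^\top$ be a blockwise singular value decomposition. We may write
$$\xi_i=O_1\{\Lambda^{1/2}\zeta_i+(I_k-\Lambda)^{1/2}\epsilon_i\},\qquad\xi_i'=O_2\{\Lambda^{1/2}\zeta_i+(I_k-\Lambda)^{1/2}\epsilon_i'\},$$
with independent standard Gaussian vectors $\zeta_i,\epsilon_i,\epsilon_i'$. Conditioning on the $\zeta_i$ and applying Cauchy–Schwarz gives $J(T)^2\le J(O_1\Lambda O_1^\top)J(O_2\Lambda O_2^\top)$. It therefore suffices to treat $T\succeq0$.

Let $D=D(T)$, so that $I_k+\psi(D)=(I_k-T^2)^{-1}$. The density of a correlated pair $(x,x')$ relative to an independent standard pair is
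$$\det\{I_k+\psi(D)\}^{1/2}\exp\bigl\{x^\top Dx'-\tfrac12x^\top\psi(D)x-\tfrac12x'^\top\psi(D)x'\bigr\}.$$
Let $\mathbb E_S$ denote expectation when all $\xi_i,\xi_i'$ are independent $N(0,S)$. Then
$$J(T)\le\det\{I_k+\psi(D)\}^{n/2}\,e^{-n\operatorname{tr}\{S\psi(D)\}+C_{\varepsilon'}n\eta}\;\mathbb E_S\Bigl[\mathbf 1_{E(\xi)\cap E(\xi')}\,e^{\sum_i\xi_i^\top D\xi_i'}\Bigr].$$

Whiten the vectors and diagonalise $S^{1/2}DS^{1/2}$. The last exponent becomes $\sum_{i,a}\nu_ay_{ia}y_{ia}'$, with independent standard normal variables $y_{ia},y_{ia}'$. On $E(\xi)\cap E(\xi')$, both $n^{-1}\sum_iy_{ia}^2$ and $n^{-1}\sum_iy_{ia}'^2$ equal $1+O(\eta)$. At a cost of $e^{C_{\varepsilon'}n\eta}$, we may therefore replace the indicator by
$$\exp\Bigl\{-\tfrac12\sum_{i,a}\psi(\nu_a)(y_{ia}^2+y_{ia}'^2-2)\Bigr\}.$$
The expectation now factorises. With $\psi=\psi(\nu)$, each factor is
$$\mathbb E\,e^{\nu yy'-\psi(y^2+y'^2-2)/2}=e^{\psi}\{(1+\psi)^2-\nu^2\}^{-1/2}=e^{\varphi(\nu)}.$$
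This proves the lemma. ∎

### C.3 Posterior overlaps

Let $V'$ be a draw from the posterior distribution of $V$, conditionally independent of $V$ given the data.

**Lemma S8.** *For every $\varepsilon>0$ there is $c>0$ such that $\Pr(\|V^\top V'\|>\varepsilon)\le e^{-cn}$ for large $n$.*

*Proof.* First let $V,V'$ be independent draws from the prior $\pi$, and put $T=V^\top V'$. Its blocks $T_j$ are independent. They have densities proportional to $\det(I-T_j^\top T_j)^{(p_j-2r_j-1)/2}$ on $\{\|T_j\|<1\}$ (Eaton, 1989, Chapter 7). Integrating over $\|T_j\|\le1/p$ shows that the normalising factors grow at most polynomially in $n$.

By the first bound in Lemma S7, we can choose $\varepsilon'$, independently of $\eta$, so that the region $\|T\|>1-\varepsilon'$ contributes at most $e^{-n}$ to $\mathbb EJ(T)$. On the region $\varepsilon\le\|T\|\le1-\varepsilon'$, the product of $J(T)$ and the density of $T$ is at most
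$$\exp\bigl[n\{\tfrac12F(D_1)+\tfrac12F(D_2)+C_{\varepsilon'}\eta+o(1)\}\bigr].$$
Lemma S6 and compactness allow us to fix $\eta$ and $c_1>0$ such that, for large $n$,
$$\mathbb E\bigl[J(T)\mathbf 1\{\|T\|>\varepsilon\}\bigr]\le e^{-2c_1n}.\tag{11}$$

Let $\mathbb E_0$ refer to i.i.d. $N(0,I_p)$ data. Let $\mathcal L_V$ be the likelihood ratio given $V$, and put $\bar{\mathcal L}=\int\mathcal L_V\,d\pi$. Write $E_V=E(V^\top X_1,\ldots,V^\top X_n)$. Then $\mathbb E_0[\mathcal L_V\mathcal L_{V'}\mathbf 1_{E_V\cap E_{V'}}]=J(V^\top V')$.

Now return to the model of Theorem 3. The events $E_V$ and $E_{V'}$ have the same probability, and each fails with exponentially small probability by a Chernoff bound. Also, $\Pr(\bar{\mathcal L}\le e^{-c_1n})\le e^{-c_1n}$. The probability that $\|V^\top V'\|>\varepsilon$ and none of these exceptions occurs is
$$\mathbb E_0\Bigl[\frac{\mathbf 1\{\bar{\mathcal L}>e^{-c_1n}\}}{\bar{\mathcal L}}\iint\mathcal L_V\mathcal L_{V'}\mathbf 1_{E_V\cap E_{V'}}\mathbf 1\{\|V^\top V'\|>\varepsilon\}\,d\pi\,d\pi\Bigr].$$
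By (11), this is at most $e^{-c_1n}$. ∎

*Proof of Theorem 3.* Suppose that the conclusion fails. Along a subsequence, some column $v=Ve_a$ then satisfies $\Pr(\|\widehat\Pi v\|\ge2\varepsilon)\ge\varepsilon$ for a fixed $\varepsilon>0$.

Condition on the data and on the randomisation of the estimator. Take a $\frac12$-net of the unit sphere in the range of $\widehat\Pi$, with at most $5^{R_n}$ points. If $\|\widehat\Pi v\|\ge2\varepsilon$, then $\langle h,v\rangle\ge\varepsilon$ for some net point $h$. Choose the net point for which this event has the largest posterior probability, and call that probability $\pi_h$. Then $\mathbb E\pi_h\ge\varepsilon5^{-R_n}$.

Put $v'=V'e_a$, and condition further on $\langle h,v\rangle\ge\varepsilon$ and $\langle h,v'\rangle\ge\varepsilon$. The vectors $v,v'$ are then i.i.d., with a mean of norm at least $\varepsilon$. So $\langle v,v'\rangle$ has conditional expectation at least $\varepsilon^2$. As it is at most one, it exceeds $\varepsilon^2/2$ with conditional probability at least $\varepsilon^2/2$. Therefore
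$$\Pr(\|V^\top V'\|>\varepsilon^2/2)\ge\tfrac12\varepsilon^2\,\mathbb E\pi_h^2\ge\tfrac12\varepsilon^425^{-R_n}=e^{-o(n)}.$$
This contradicts Lemma S8. ∎

## D Transport geometry: proofs of Theorem 4 and Corollaries 1 and 2

*Proof of Theorem 4(a).* Shrinking a minimiser of (3) slightly towards zero gives a matrix $K$ with $-I_k\prec K\prec\sqrt\gamma I_k$ and $\mathsf B(I_k+\Theta,I_k+K)\le\delta$. Use the source $N(0,\Sigma)$ with $\Sigma=I_p+VKV^\top$. Choose $\varepsilon>0$ with $K+\varepsilon I_k\prec\sqrt\gamma I_k$, and put $\Sigma'=\Sigma+\varepsilon VV^\top$.

Let $\widehat\Sigma_n'$ be the sample covariance of the vectors $\Sigma'^{1/2}\Sigma^{-1/2}X_i$. For a unit vector $u$, the vector $u'=\Sigma'^{-1/2}\Sigma^{1/2}u$ satisfies $u'^\top\widehat\Sigma_n'u'=u^\top\widehat\Sigma_nu$ and $\|u'\|^2\le1-c\|V^\top u\|^2$. Every projector $\Pi$ of rank $R$ therefore satisfies
$$\operatorname{tr}(\widehat\Sigma_n\Pi)\le\|\widehat\Sigma_n'\|\,(R-c\|\Pi V\|_F^2).$$
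All eigenvalues of $\Sigma$ and $\Sigma'$ are below $1+\sqrt\gamma$, and all but $k$ of them equal one. In this situation, any fixed number of leading sample eigenvalues converge to $(1+\sqrt\gamma)^2$ (Baik and Silverstein, 2006, with the Marchenko–Pastur law). Hence any $\widehat\Pi$ that maximises $\operatorname{tr}(\widehat\Sigma_n\Pi)$ to within $o_p(1)$ satisfies $\|\widehat\Pi V\|_F\to0$ in probability. The gain is bounded, so its expectation tends to zero.

It remains to check that the two DRO estimators are such near-maximisers. For large $n$, the range of every residual projector $Q$ meets the cheapest block nontrivially. So $\|G^{-1/2}QG^{-1/2}\|=1/g_{\min}$ for every $Q$, and minimising $\mathcal J_\varrho$ is the same as PCA.

For the exact criterion, expanding the dual formula of Xu, Wood and Yang (2026, Section 2) in a geometric series gives
$$\Phi_\varrho(Q)=\operatorname{tr}(\widehat\Sigma_nQ)+\inf_{\lambda>1/g_{\min}}\Bigl[\lambda\varrho^2+\sum_{h\ge1}\lambda^{-h}\operatorname{tr}\{\widehat\Sigma_n(QG^{-1}Q)^h\}\Bigr].$$
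All the traces are nonnegative. With probability tending to one, the trace with $h=1$ is at least $cp$ for every $Q$. The bracket then has derivative at most $\varrho^2-cp/\lambda^2$. Thus the infimum may be restricted to $\lambda\ge\lambda_n:=\sqrt{cp}/(1+\varrho)$, and $\lambda_n\to\infty$ in probability.

Any two residual projectors differ by at most $2R$ in nuclear norm. For $\lambda\ge\lambda_n$, their brackets therefore differ by $O_p(1/\lambda_n)$. Hence $\Phi_\varrho(Q)-\operatorname{tr}(\widehat\Sigma_nQ)$ is constant in $Q$ up to $o_p(1)$. ∎

*Proof of Theorem 4(b).* Taking $D$ proportional to $I_k$ in (1) shows that $\kappa(K)\le1$ implies $\|K\|_F^2\le\gamma$. Hence $\delta_{\rm PCA}\le\delta_*$. For $m=1$ the two radii agree by direct calculation.

Now let $m\ge2$ and $\theta>\sqrt\gamma$, and suppose that they agree. A minimiser $K$ of (2) then also minimises (3). By Lemma S1(c), $S=I_k+K\succ0$.

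Put $S_0=I_k+\Theta$. By (4), the gradient of $\mathsf B^2(S_0,\cdot)$ at $S$ is $\bar G(I_k-H)$, where
$$H=S_0^{1/2}(S_0^{1/2}\bar GS\bar GS_0^{1/2})^{-1/2}S_0^{1/2}\bar G,\qquad HSH^\top=S_0.$$
The gradient is nonzero, since otherwise $K=\Theta$, which is infeasible in (3). So the constraint $K\preceq\sqrt\gamma I_k$ is active. Together with $\|K\|_F^2\le\gamma$, this forces $K=\sqrt\gamma\,vv^\top$ for a unit vector $v$.

We have $\kappa(K)=\gamma\sum_jv_j^4/\gamma_j\le1$. By Cauchy–Schwarz, this is possible only if $v_j^2=\gamma_j/\gamma$ for every $j$. Since the $g_j$ are distinct, $v$ and $y=\bar G^{-1}v$ are linearly independent.

The first-order condition for (3) is $\bar G(I_k-H)=-\lambda vv^\top$ with $\lambda>0$. Thus $H=I_k+\lambda yv^\top$. With $s=1+\sqrt\gamma$, the identity $HSH^\top=S_0$ becomes
$$\Theta=\begin{pmatrix}v&y\end{pmatrix}\begin{pmatrix}\sqrt\gamma&\lambda s\\\lambda s&\lambda^2s\end{pmatrix}\begin{pmatrix}v&y\end{pmatrix}^{\!\top}.$$
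The middle matrix has determinant $-\lambda^2s<0$, which contradicts $\Theta\succeq0$. ∎

*Proof of Theorem 4(c).* Here $\gamma=4$, $\Theta_{11}=2$ and $\Theta_{22}=6$. If $\kappa(K)\le1$, then $K_{11}\le1$. Transporting the first coordinate alone thus requires distance at least $\sqrt3-\sqrt2$.

The matrix $K=\operatorname{diag}(2,0)$ is feasible in (3). It is reached by keeping the first coordinate and replacing the second with an independent standard normal variable, at squared cost $8g_2$. ∎

*Proof of Corollary 1.* Given $(\Theta_0,\delta_0)$ in the set, choose $\delta'\in(\delta_0,\delta_*(\Theta_0))$. By Lemma S1(b) and the triangle inequality, the ambiguity set for $(\Theta_0,\delta')$ contains those of all nearby pairs, for each $V$. Theorem 2 therefore provides one estimator that works on a neighbourhood of $(\Theta_0,\delta_0)$. Take a finite subcover, and choose one of the corresponding estimators uniformly at random. ∎

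*Proof of Corollary 2.* Divide the coordinates into $m$ blocks according to the intervals in the statement, and let $G_m$ be the corresponding block geometry. Uniform continuity gives $G_m\preceq G\preceq(1+\varepsilon_m)^2G_m$ with $\varepsilon_m\to0$.

Write the $j$th block of $U$ as $U_j=V_j(U_j^\top U_j)^{1/2}$. Then $V$ is uniform on $\mathcal V$, and $U_j^\top U_j\to I_r/m$ in probability. Hence $U\Lambda U^\top=V\Theta_nV^\top$ with $\Theta_n\to\Theta$ in probability. The actual target and $\mathbb P_V$ are therefore $o_p(1)$ apart in Wasserstein distance. Their gains are bounded and differ uniformly by $o_p(1)$.

Theorem 2 for $G_m$ now gives recovery when $\delta<\delta^{(m)}$. Theorem 3 and Lemma S1 give impossibility when $\delta>(1+\varepsilon_m)\delta^{(m)}$. These conclusions cannot both hold at the same radius, so $\delta^{(m')}\le(1+\varepsilon_m)\delta^{(m)}$ for all $m,m'$. Thus the sequence $\delta^{(m)}$ converges, and its limit has the stated properties. ∎
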